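\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\allowdisplaybreaks

\begin{document}
\title[Real quadratic fields and Lambert series]
{Lambert series and the Bringmann--Kane identities for real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Kane constructed two Bailey pairs in order to show that two
$q$-hypergeometric series count ideals of $\Z[\sqrt2]$. We obtain both
identities from one telescoping sum, which leads straight to a Lambert series.
The proof needs no Bailey pairs, no indefinite theta series and no units, and it
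also gives their other two identities for $\Q(\sqrt2)$. A separate section
proves their four identities for $\Q(\sqrt3)$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $0<|q|<1$ and $(z)_n=(z;q)_n:=(1-z)(1-zq)\cdots(1-zq^{n-1})$.
The coefficients of Ramanujan's series
$$
\sigma(q):=\sum_{n=0}^{\infty}\frac{q^{\frac{n(n+1)}{2}}}{(-q)_n}
$$
are governed by the arithmetic of $\Q(\sqrt6)$. This was discovered by Andrews,
Dyson, and Hickerson \cite{ADH}, whose proof set the pattern for later examples
\cite{CFLZ,BK,LO1}. One finds a Bailey pair, uses Bailey's Lemma to reach a
Hecke-type double sum, and matches the range of summation with a fundamental
domain for the units of the field.

Bringmann and Kane \cite{BK} treated eight series in this way. They belong to
$K:=\Q(\sqrt2)$ and $L:=\Q(\sqrt3)$. We write $r_K(N)$ and $r_L(N)$ for the
numbers of ideals of norm $N\geq1$ in the rings of integers of these fields.
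The principal result of \cite{BK}, for which two new Bailey pairs were
constructed, is the following.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{BK}}]\label{MainTheorem}
Let
$$
f_1(q):=\sum_{n=0}^{\infty}\frac{q^{\frac{n^2+n}{2}}(q)_{2n}}{(-q)_n(q)_{2n+1}},
\qquad
f_2(q):=\sum_{n=1}^{\infty}\frac{q^{\frac{n^2+n}{2}}(q)_{2n-2}}{(-q)_{n-1}(q)_{2n-1}}.
$$
Then
$$
qf_1(q^{16})=\sum_{N\equiv1\ (16)}r_K(N)q^N,\qquad
q^{-7}f_2(q^{16})=\sum_{N\equiv9\ (16)}r_K(N)q^N.
$$
\end{theorem}

\noindent Two more of the series belong to the same field.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{BK}}]\label{TwistTheorem}
Let
$$
f_3(q):=\sum_{n=0}^{\infty}\frac{(q)_{2n}}{(-q)_{2n+1}}q^n,\qquad
f_4(q):=\sum_{n=0}^{\infty}\frac{(q)_{2n+1}}{(-q)_{2n+2}}q^{n+1}.
$$
Then, with $\leg{\cdot}{\cdot}$ the Kronecker symbol,
$$
qf_3(q^2)=\sum_{N\geq1}\leg{-4}{N}r_K(N)q^N,\qquad
f_4(q)=-\sum_{N\geq1}(-1)^Nr_K(N)q^N.
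$$
\end{theorem}

Our proofs of these two theorems use none of the three steps described above.
The only arithmetic input is the classical factorization
$\zeta_K(s)=\zeta(s)L(s,\chi)$, that is,
\begin{equation}\label{divisor}
r_K(N)=\sum_{d\mid N}\chi(d),\qquad \chi:=\leg{8}{\cdot}.
\end{equation}
Here $\chi(d)$ is $1$ for $d\equiv\pm1\pmod 8$, $-1$ for $d\equiv\pm3\pmod 8$,
and $0$ for even $d$. Formula \eqref{divisor} suggests looking for a Lambert
series in place of a Hecke-type sum. We find one by means of
\begin{equation}\label{Phi}
\Phi(t):=\sum_{n=0}^{\infty}\frac{(q^2;q^2)_n}{(qt;q^2)_{n+1}}\,t^n
\qquad(|t|<1).
\end{equation}
This can be read as a series in base $q^2$ or in base $q$, and one elementary
transformation, Lemma \ref{KeyLemma}, applies to both readings. Comparing the
two results at $t=-1$ gives Theorem \ref{MainTheorem}, and $t=-q$ gives
Theorem \ref{TwistTheorem}.

The transformation itself is classical. It is a limiting case of Watson's
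$q$-Whipple formula \cite[(2.5.1)]{GR}, and we prove it by iterating a
first-order functional equation, in the manner of Fine \cite{Fine} and Markov
(see \cite{KS}). The work closest to our use of $\Phi$ is that of Li, Ngo, and
Rhoades \cite{LNR}. They pass through the series \eqref{Phi} at $t=-1$ to connect
two expressions for the function $\sum_{m\geq0}(-1)^mr_K(8m+1)q^m$ of Corson,
Favero, Liesinger, and Zubairy \cite{CFLZ}, and they note that the associated
$L$-function factors. For the link between the $q$-series and the ideals,
however, they rely on the Hecke-type identities of \cite{CFLZ}. Lovejoy and
Osburn \cite{LO2} derived the two pairs of \cite{BK} from a general result on
Bailey pairs. This replaces the first step of the original proof and leaves the
other two in place. We know of no earlier proof of Theorem \ref{MainTheorem}
that avoids Hecke-type sums.

So as to cover all eight series, we also prove the identities for $L$.

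\begin{theorem}[{\cite[Theorems 1.5--1.8]{BK}}]\label{ThreeTheorem}
Let
\begin{align*}
f_5(q)&:=\sum_{n=0}^{\infty}\frac{(-1)^nq^{\frac{n^2+n}{2}}(q)_n}{(q;q^2)_{n+1}},&
f_6(q)&:=\sum_{n=1}^{\infty}\frac{(-q)^n\,(q)_{n-1}(q^2;q^2)_{n-1}}{(q)_{2n-1}},\\
f_7(q)&:=\sum_{n=0}^{\infty}\frac{(-1)^nq^{n^2+n}(q^2;q^2)_n}{(-q)_{2n+1}},&
f_8(q)&:=\sum_{n=1}^{\infty}\frac{q^n(q)_{2n-1}}{(q^{2n};q^2)_n}.
\end{align*}
Then
\begin{align*}
qf_5(q^4)&=\sum_{N\equiv1\ (4)}r_L(N)q^N,\\
q^{-1}f_6(q^4)&=-\sum_{N\equiv3\ (4)}r_L(N)q^N,\\
qf_7(q^3)&=-\sum_{N\equiv1\ (3)}(-1)^Nr_L(N)q^N,\\
q^{-1}f_8(q^3)&=\sum_{N\equiv2\ (3)}(-1)^Nr_L(N)q^N.
\end{align*}
\end{theorem}

\noindent For this theorem the simplification is more modest. We go through the
same Hecke-type sums as \cite{BK}, but the results quoted there (Bailey's Lemma
and Bailey pairs from \cite{An,AH}) are replaced by one summation by parts and
one finite telescoping sum.

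Section \ref{TransformationSection} contains the transformation, and Section
\ref{ProofSection} deduces Theorems \ref{MainTheorem} and \ref{TwistTheorem}
from it. Section \ref{ThreeSection}, which is independent of both, treats
Theorem \ref{ThreeTheorem}.

\section{A telescoping transformation}\label{TransformationSection}

\begin{lemma}\label{KeyLemma}
If $|b|,|c|,|t|<1$ and $\rho t=bc$, then
$$
\sum_{n=0}^{\infty}\frac{(q)_n(\rho)_n\,t^n}{(b)_{n+1}(c)_{n+1}}
=\sum_{n=0}^{\infty}\frac{1-bcq^{2n}}{(1-bq^n)(1-cq^n)}\cdot
\frac{(\rho)_n(-t)^nq^{\frac{n(n+1)}{2}}}{(t)_{n+1}}.
$$
\end{lemma}

\begin{proof}
Call the left-hand side $F$ and its $n$th term $T_n$. A star indicates that
$b,c,\rho,t$ have all been multiplied by $q$, which preserves the hypotheses.
In the identity
$$
(1-by)(1-cy)=(1-y)(1-bcy)+y(1-b)(1-c)
$$
put $y=q^{n+1}$ and multiply by $T_{n+1}/(1-y)$. The result is
$$
(t-bcq^n)T_n=(1-bcq^{n+1})T_{n+1}+qt(1-\rho)T_n^*.
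$$
On summing over $n\geq0$, the terms $bcq^nT_n$ telescope, and we are left with
$$
F=\frac{1-bc}{(1-b)(1-c)(1-t)}-\frac{qt(1-\rho)}{1-t}\,F^*.
$$
Iterating $M$ times produces the first $M$ terms of the right-hand side of the
lemma, with remainder
$$
\frac{(\rho)_M(-t)^Mq^{\frac{M(M+1)}{2}}}{(t)_M}\,F(bq^M,cq^M,\rho q^M,tq^M).
$$
The last factor is bounded in $M$, so the remainder tends to $0$.
\end{proof}

\begin{corollary}\label{TwoReadings}
For $|t|<1$ we have
\begin{align}
\Phi(t)&=\sum_{n=0}^{\infty}\frac{(-t)^nq^{n^2+n}}{(1-tq^{2n+1})(t;q^2)_{n+1}},
\label{ReadingA}\\
\Phi(t)&=\sum_{n=0}^{\infty}\frac{1+tq^{2n+1}}{1-tq^{2n+1}}\cdot
\frac{(-q)_n(-t)^nq^{\frac{n(n+1)}{2}}}{(t)_{n+1}}.
\label{ReadingB}
\end{align}
\end{corollary}

\begin{proof}
For \eqref{ReadingA}, use Lemma \ref{KeyLemma} in base $q^2$ with $b=qt$ and
$c=\rho=0$. For \eqref{ReadingB}, use it in base $q$ with $b=-c=\sqrt{qt}$ and
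$\rho=-q$, and recall that $(z)_n(-z)_n=(z^2;q^2)_n$.
\end{proof}

\section{Proofs of the main theorems}\label{ProofSection}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
After cancelling common factors and shifting the index in $f_2$, we have
\begin{align*}
f_1(q^2)+q^{-1}f_2(q^2)
&=\sum_{n=0}^{\infty}\frac{q^{n^2+n}(1+q^{2n+1})}{(-q^2;q^2)_n(1-q^{4n+2})}\\
&=\sum_{n=0}^{\infty}\frac{q^{n^2+n}}{(-q^2;q^2)_n(1-q^{2n+1})}.
\end{align*}
The terms on the right of \eqref{ReadingA} and \eqref{ReadingB} are
$O(|q|^{n(n+1)/2})$ uniformly for $-1\leq t\leq0$, so the two sums remain equal
at $t=-1$. There $(t;q^2)_{n+1}=2(-q^2;q^2)_n$ and $(t)_{n+1}=2(-q)_n$.
Replacing $q$ by $-q$ in the resulting equality gives
$$
f_1(q^2)+q^{-1}f_2(q^2)
=\sum_{n=0}^{\infty}(-q)^{\frac{n(n+1)}{2}}\,\frac{1+q^{2n+1}}{1-q^{2n+1}}.
$$
Now replace $q$ by $q^8$, multiply by $q$, and write $d=2n+1$. Since
$(-1)^{n(n+1)/2}=\chi(d)$, we obtain
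\begin{align*}
qf_1(q^{16})+q^{-7}f_2(q^{16})
&=\sum_{d\geq1}\chi(d)\Big(q^{d^2}+2\sum_{k\geq1}q^{d(d+8k)}\Big)\\
&=\sum_{\substack{d,e\geq1\\ d\equiv e\ (8)}}\chi(d)q^{de}
=\sum_{N\equiv1\ (8)}r_K(N)q^N.
\end{align*}
The last step is \eqref{divisor}, because for odd $d$ the congruences
$d\equiv e$ and $de\equiv1\pmod8$ are equivalent. Separating the exponents
congruent to $1$ and to $9$ modulo $16$ gives the two identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TwistTheorem}]
Splitting \eqref{Phi} by the parity of $n$ shows that
$q\Phi(-q)=qf_3(q^2)-f_4(q^2)$. Hence \eqref{ReadingB}, with $m=n+1$, gives
$$
qf_3(q^2)-f_4(q^2)
=\sum_{m\geq1}q^{\frac{m(m+1)}{2}}\frac{1-q^m}{1+q^{2m}}
=\sum_{m\geq1,\ k\geq0}\chi(2k+1)\,q^{\frac{m(m+2k+1)}{2}}.
$$
The set $\{m,m+2k+1\}$ runs once through the sets $\{d,2e\}$ with $d,e\geq1$ and
$d$ odd. The exponent is then $N=de$. As $\chi$ is even and $d^2\equiv1\pmod8$,
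the coefficient is
$$
\chi(d-2e)=\chi(d)\chi(d^2-2de)=\chi(d)\chi(1-2N).
$$
By \eqref{divisor}, therefore,
$$
qf_3(q^2)-f_4(q^2)=\sum_{N\geq1}\chi(1-2N)\,r_K(N)q^N.
$$
For odd $N$ we have $\chi(1-2N)=\leg{-4}{N}$. For $N=2M$ we have
$\chi(1-2N)=(-1)^M$ and $r_K(N)=r_K(M)$. So the odd and even parts of the last
display are the two assertions.
\end{proof}

\section{The series belonging to $\Q(\sqrt3)$}\label{ThreeSection}

\subsection{Two lemmas}
The first lemma is a case of Liu's expansion formula \cite[Theorem 4.1]{Liu}, or
equivalently of Bailey's Lemma combined with Bailey inversion. It has a short
direct proof.

\begin{lemma}\label{Expansion}
Let $a\in\C$ and $|t|<1$, and let $(\beta_j)_{j\geq0}$ be bounded. Put
$h_n:=\prod_{i=0}^{n-1}(t-aq^i)$ and
$$
w_n:=\frac{(-1)^nq^{\binom n2}(1-aq^{2n})h_n}{(t)_{n+1}},\qquad
u_n:=\sum_{j=0}^{n}(q^{-n})_j(aq^n)_j\,q^j\beta_j.
$$
Then $\sum_{j\geq0}(q)_jh_j\beta_j=\sum_{n\geq0}w_nu_n$.
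\end{lemma}

\begin{proof}
Let $P_j(n;a):=(q^{-n})_j(aq^n)_jq^j$, which vanishes for $j>n$. For $j\leq n$,
$$
q^{\binom n2}(q^{-n})_jq^j=(-1)^jq^{\binom{n-j}2}\frac{(q)_n}{(q)_{n-j}}.
$$
Since $\sum|h_n|<\infty$, the double sum $\sum_{n,j}w_nP_j(n;a)\beta_j$ thus
converges absolutely. It remains to show that $M_j(a):=\sum_nw_nP_j(n;a)$ equals
$(q)_jh_j$.

We have $w_n=W_n-W_{n+1}$ with $W_n:=(-1)^nq^{\binom n2}h_n/(t)_n$, so
$M_0(a)=1$. For $j\geq1$, writing $w_n(aq)$ for $w_n$ with $a$ replaced by $aq$,
we have
\begin{align*}
P_j(n+1;a)-P_j(n;a)&=-(1-q^j)\,q^{-n}(1-aq^{2n+1})\,P_{j-1}(n;aq),\\
q^{-n}(1-aq^{2n+1})\,W_{n+1}&=-(t-a)\,w_n(aq).
\end{align*}
Summation by parts has no boundary terms, since $P_j(0;a)=0$ and
$W_nP_j(n;a)\to0$. It gives $M_j(a)=(1-q^j)(t-a)M_{j-1}(aq)$, and induction on
$j$ finishes the proof.
\end{proof}

The evaluations below are equivalent to the Bailey pairs that \cite{BK} takes
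from \cite[Theorem 2.3]{AH} and \cite[Lemma 12]{An}.

\begin{lemma}\label{Evaluations}
The sums $u_n$ of Lemma \ref{Expansion} have the following values.
\begin{enumerate}
\item For $a=q$ and $\beta_j=1/(q;q^2)_{j+1}$,
$$
(1-q^{2n+1})u_n=\sum_{|j|\leq n}q^{\frac{n(n+3)}2-\frac{j(j+1)}2}.
$$
\item In base $q^2$, for $a=q^2$ and $\beta_j=1/(-q;q)_{2j+1}$,
$$
(1+q^{2n+1})u_n=\sum_{|j|\leq n}(-1)^{n+j}q^{n^2+2n-j^2}.
$$
\item For $a=q^2$ and $\beta_j=(q)_j/(q)_{2j+1}$,
$$
(1-q^{n+1})u_n=\sum_{|j|\leq n,\ j\equiv n\ (2)}q^{n+\frac{n^2-j^2}4}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=q^k$ with $k\in\{1,2\}$. Suppose that $\beta_{j-1}=p(q^j)\beta_j$ for a
polynomial $p$, where the case $j=0$ defines $\beta_{-1}$. Fix $n\geq1$ and put
$$
x:=q^n,\qquad g_j:=(x)_j(1/x)_j,\qquad D(y):=p(y)-(1-xy)(1-y/x).
$$
Then $g_j\beta_jD(q^j)=g_j\beta_{j-1}-g_{j+1}\beta_j$, and the sum over
$0\leq j\leq n$ is $\beta_{-1}$. If we can write
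$D(y)=\lambda y\,(xy)_k+\mu y\,(y/x)_k$, then the rule
$(z)_j(zq^j)_k=(z)_k(zq^k)_j$ turns this into
\begin{equation}\label{Recurrence}
\lambda\,(x)_k\,u_n+\mu\,(1/x)_k\,u_{n-k}=\beta_{-1}.
\end{equation}
For $n<k$ the second term is absent, because $(1/x)_k=0$.

If $k=1$ and $p$ is quadratic with $p(0)=1$, then comparison at $y=0,x,1/x$
shows that $\lambda=\frac{p(x)}{x(1-x^2)}$ and $\mu=-\frac{x^3p(1/x)}{1-x^2}$
work. Thus
\begin{equation}\label{FirstOrder}
p(x)u_n+x^3p(1/x)u_{n-1}=x(1+x)\beta_{-1}.
\end{equation}

In each of the three cases, let $v_n$ be the left-hand side of the claim, so
that $v_0=1$. In (1) we have $p(y)=1-qy^2$ and $\beta_{-1}=1$, and
\eqref{FirstOrder} reads
$$
v_n=q^{n+1}v_{n-1}+q^n+q^{2n}.
$$
In (2) we have $x=q^{2n}$, $p(y)=(1+y)(1+qy)$ and $\beta_{-1}=2$. Dividing
\eqref{FirstOrder} by $1+x$ gives
$$
v_n=-q^{2n+1}v_{n-1}+2q^{2n}.
$$
In (3) we have $k=2$, $p(y)=(1+y)(1-qy^2)$ and $\beta_{-1}=2$. Here
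$D(y)=y\left(1+x+x^{-1}-(1+q)y-qy^2\right)$, so $\lambda=\frac1{x(1-x)}$ and
$\mu=-\frac{x^2}{1-x}$ work. With $v_{-1}:=0$, \eqref{Recurrence} becomes
$$
v_n=q^{n+1}v_{n-2}+2q^n.
$$
The three right-hand sides have the same initial values and satisfy the same
recurrences, the inhomogeneous terms being those with $j=\pm n$.
\end{proof}

\subsection{Hecke-type sums}

\begin{proposition}\label{Hecke}
With all sums taken over $n\geq0$ and $|j|\leq n$, we have
\begin{align*}
q^2f_5(q^8)&=\sum q^{3(2n+1)^2-(2j+1)^2},\\
q^{-1}f_6(q^4)&=-\sum_{j\equiv n\ (2)}q^{3(n+1)^2-j^2},\\
qf_7(q^3)&=\sum(-1)^{n+j}\left(q^{(3n+1)^2-3j^2}-q^{(3n+2)^2-3j^2}\right),\\
q^{-2}f_8(q^6)&=\sum_{j\equiv n\ (2)}(-1)^j
\left(q^{(3n+2)^2-3j^2}+q^{(3n+4)^2-3j^2}\right).
\end{align*}
\end{proposition}

\begin{proof}
We apply Lemma \ref{Expansion} with the data below. The column ``case'' gives
the part of Lemma \ref{Evaluations} from which $\beta_j$ is taken. In the last
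row, $q$ is replaced by $q^2$ throughout part (3).
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c|c|c}
&\text{case}&\text{base}&a&t&h_j&w_n\\ \hline
f_5&(1)&q&q&0&(-1)^jq^{\frac{j^2+j}2}&q^{n^2}(1-q^{2n+1})\\
f_6&(3)&q&q^2&-q&(-q)^j(-q;q)_j&q^{\frac{n^2+n}2}(1-q^{n+1})\\
f_7&(2)&q^2&q^2&0&(-1)^jq^{j^2+j}&q^{2n^2}(1-q^{4n+2})\\
f_8&(3)&q^2&q^4&q&q^j(q^3;q^2)_j&(-1)^nq^{n^2}\frac{1-q^{4n+4}}{1-q}
\end{array}
$$
The left-hand sides in Lemma \ref{Expansion} are, term by term,
$$
f_5(q),\qquad -q^{-1}f_6(q),\qquad f_7(q),\qquad \frac{f_8(q)}{q(1-q)}.
$$
For the last of these we use $(q)_{2j+1}=(1-q)(q^2;q^2)_j(q^3;q^2)_j$.
Inserting the values of $u_n$ gives
\begin{align*}
f_5(q)&=\sum q^{\frac{3n(n+1)}2-\frac{j(j+1)}2},\\
f_6(q)&=-\sum_{j\equiv n\ (2)}q^{\frac{3n^2+6n+4-j^2}4},\\
f_7(q)&=\sum(-1)^{n+j}q^{3n^2+2n-j^2}(1-q^{2n+1}),\\
f_8(q)&=\sum_{j\equiv n\ (2)}(-1)^nq^{\frac{3n^2+4n+2-j^2}2}(1+q^{2n+2}),
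\end{align*}
and it remains only to complete the squares.
\end{proof}

\subsection{Counting ideals}

\begin{proof}[Proof of Theorem \ref{ThreeTheorem}]
We use the standard fundamental domain, as in \cite[Lemma 3]{ADH}. The ring
$\Z[\sqrt3]$ is a principal ideal domain whose units are $\pm\varepsilon^k$,
with $\varepsilon=2+\sqrt3$. So each nonzero ideal has exactly one generator
$\alpha=X+Y\sqrt3>0$ with $\varepsilon^{-1}<\alpha/|\alpha'|\leq\varepsilon$,
where $\alpha'=X-Y\sqrt3$. Separating the two signs of $\alpha'$ gives
$r_L(N)=\#A_N+\#B_N$, where
\begin{align*}
A_N&:=\{(X,Y)\in\Z^2:\ X^2-3Y^2=N,\ -X<3Y\leq X\},\\
B_N&:=\{(X,Y)\in\Z^2:\ 3Y^2-X^2=N,\ -Y<X\leq Y\}.
\end{align*}
For congruence reasons, $A_N$ is empty if $N\equiv2\pmod8$ or $N\equiv3\pmod4$,
and $B_N$ is empty if $N\equiv1\pmod3$. Also $r_L(2N)=r_L(N)$, since $2$
ramifies. We now read off the four sums of Proposition \ref{Hecke}.

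The first runs over the points of the sets $B_N$ with $X$ and $Y$ odd, that is,
with $N\equiv2\pmod8$. Writing $N=2M$ gives the identity for $f_5$. The second
runs over those with $X\not\equiv Y\pmod2$, that is, with $N\equiv3\pmod4$. This
gives the identity for $f_6$.

The third runs over the points of the sets $A_N$ with $3\nmid X$, that is, with
$N\equiv1\pmod3$. Its sign is $-(-1)^{X+Y}=-(-1)^N$, which gives the identity
for $f_7$. The fourth runs over those of these points that have
$X\equiv Y\pmod2$. Indeed, this parity condition excludes $X=1$, and for
$X=3n+4$ it reduces $|Y|\leq n+1$ to $|Y|\leq n$. These are the points with
$N=2M$ and $M\equiv2\pmod3$, and their sign is $(-1)^Y=(-1)^M$. This gives the
identity for $f_8$.
\end{proof}

\end{document}
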